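\documentclass{article}

\usepackage{amsmath,amsthm}

\def\Int{\operatorname{Int}}
\def\inj{\operatorname{inj}}
\def\area{\operatorname{area}}
\def\Hess{\operatorname{Hess}}
\def\bord{\partial}
\def\gen#1{\langle #1\rangle}
\let\bydef\emph

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newenvironment{rems}{\bigskip\emph{Remarks.}\begin{itemize}}{\end{itemize}}
\newenvironment{concrems}{\bigskip\emph{Concluding remarks.}\begin{itemize}}{\end{itemize}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\Rr{\mathbf{R}}
\def\Zz{\mathbf{Z}}
\def\calF{\mathcal{F}}
\def\calS{\mathcal{S}}

\begin{document}
\title{Spherical decompositions of open $3$-manifolds\\ without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Maillot proved that an orientable open $3$-manifold has a locally
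finite decomposition along $2$-spheres if its second homotopy group is
generated by spheres of bounded area in a complete metric of bounded
geometry. We remove the curvature bound and find the exact rate at
which the injectivity radius may decay and the areas may grow. For an
arbitrary metric, the only obstruction is an essential plane of finite
area. The proofs rest on a characterization of decomposable manifolds
by a finiteness property of $\pi_2$.
\end{abstract}

\section{Introduction}

By a theorem of Kneser~\cite{kneser}, a compact $3$-manifold can be cut
along finitely many $2$-spheres into pieces that are irreducible once
capped off. For open manifolds one must allow infinitely many spheres,
and examples of Scott~\cite{scott:noncompact} and
Maillot~\cite{maillot:examples} show that these cannot always be chosen
to form a locally finite collection. Two kinds of Riemannian hypotheses
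are known to exclude such examples. The first is uniformly positive
scalar curvature~\cite{bbm,gromov,wang}, or more generally a bound on
the fill radius of the universal cover~\cite{bgs}; it forces the pieces
to be closed spherical manifolds. The second, due to
Maillot~\cite{maillot:spherical}, puts no restriction on the pieces. It
asks for a complete metric of bounded geometry (bounded sectional
curvature and positive injectivity radius) in which $\pi_2$ is
generated by spheres of bounded area.

Maillot suggested that bounded geometry could be relaxed, and we know
of no later work on the question. In this paper we determine how far it
can be relaxed. The curvature bound is superfluous. The bound on the
injectivity radius cannot be deleted, but it can be replaced by the
divergence of an integral, and this condition is optimal.

Some definitions are needed first. Throughout, $M$ is a connected,
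orientable, smooth $3$-manifold without boundary. A \bydef{spherical
system} is a locally finite collection of disjoint embedded $2$-spheres
in $M$. It is a \bydef{spherical decomposition} if cutting $M$ along it
and capping off with $3$-balls yields irreducible manifolds. A
\bydef{generating family} is a family of maps $S^2\to M$ which generates
$\pi_2M$ as a $\pi_1M$-module. Its members are assumed smooth whenever
their areas or level curves are mentioned, and areas are counted with
multiplicity.

If $K\subset M$ is compact, a loop is \bydef{$K$-essential} if it lies
in $M-K$ and is not null-homotopic there. An \bydef{essential plane} is
a proper, locally Lipschitz map $\Rr^2\to M$ which, for some compact
$K$, sends all large circles about the origin to $K$-essential loops. A
\bydef{divergent path} is a proper, locally Lipschitz map
$[0,\infty)\to M$. We write $\inj(x)$ for the injectivity radius at $x$.

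\begin{theo}[Main Theorem]\label{main}
Let $g$ be any Riemannian metric on $M$, and suppose that there is a
generating family whose members have area at most $C$. Then $M$ has a
spherical decomposition as soon as one of the following holds:
\begin{enumerate}
\item $g$ is complete, and $\int_\gamma\inj\,ds=\infty$ for every
divergent path $\gamma$;
\item the infimum of the areas of essential planes (infinite if there
are none) is greater than $C/2$;
\item $M$ contains no embedded essential plane.
\end{enumerate}
\end{theo}

The areas need not be bounded either. Let $g$ be complete, let $p$ be a
basepoint, and put $r=d(p,\cdot)$ and $B(R)=\{r\le R\}$. Let
$a(R)\in[0,\infty]$ be the infimum of the numbers $a\ge0$ such that, in
some generating family, all but finitely many members have area at most
$a$ inside $B(R)$. Given a nonincreasing function
$\rho:[0,\infty)\to(0,\infty)$, we call $g$ \bydef{$\rho$-thick} if it
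is complete and $\inj\ge\rho\circ r$ outside a compact set.

\begin{theo}\label{sharp}
Let $\rho:[0,\infty)\to(0,\infty)$ be nonincreasing.
\begin{enumerate}
\item Let $g$ be a $\rho$-thick metric on $M$. If $M$ has a spherical
decomposition, then $a(R)=0$ for all $R$. If it has none, then there is
a constant $c$ such that
\[ a(R)\ge 4\int_0^R\rho(t)\,dt-c\qquad\text{for all }R. \]
\item There are a manifold with no spherical decomposition, a
$\rho$-thick metric of bounded sectional curvature on it, a generating
family and a constant $c$ such that, for all $R$, every member has area
at most $4\int_0^R\rho(t)\,dt+c$ inside $B(R)$.
\end{enumerate}
\end{theo}

Both theorems come from a topological criterion. For $X\subset M$, let
$\gen X$ be the $\pi_1M$-submodule of $\pi_2M$ generated by the maps
$S^2\to X$.

\begin{theo}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item $M$ has a spherical decomposition;
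\item $M$ has a locally finite generating family;
\item for every compact $K\subset M$, the $\pi_1M$-module
$\pi_2M/\gen{M-K}$ is finitely generated.
\end{enumerate}
\end{theo}

\begin{rems}
\item Case (i) of the Main Theorem contains Theorem~1.1
of~\cite{maillot:spherical}. It applies to every complete metric with
$\inj\ge1/(r\log r)$ near infinity, whatever its curvature.
\item If $\int_0^\infty\rho<\infty$, the spheres of
Theorem~\ref{sharp}(ii) have bounded area. So Maillot's theorem is false
for general complete metrics, even of bounded curvature, and it holds
for all $\rho$-thick metrics exactly when $\int_0^\infty\rho=\infty$.
\item If $g$ is complete and $\inj\ge\rho_0>0$, Theorem~\ref{sharp}
shows that $M$ has a spherical decomposition if and only if
$\liminf_{R\to\infty}a(R)/R<4\rho_0$, and that the constant $4$ is
optimal. We show in Section~\ref{examples} that the factor $1/2$ in the
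Main Theorem is optimal too.
\item By Theorem~\ref{criterion}(ii), having a spherical decomposition
is an invariant of proper homotopy type.
\item From~\cite{maillot:spherical} we take Proposition~\ref{top equiv}
below, and from~\cite{maillot:examples} the manifold of
Theorem~\ref{sharp}(ii). We use no normal or minimal surfaces. In their
place come two classical devices: compressing surfaces outside a compact
set, as in the work of Brin and Thickstun~\cite{bt}, and cutting a
surface along level curves which are then refilled. The latter is used
in~\cite{bgs}, in a setting where all distant null-homotopic loops
contract far away. We make no such assumption.
\end{rems}

\section{Topological preliminaries}

This section is devoted to Theorem~\ref{criterion}. The word `submodule'
refers to the action of $\pi_1M$ on $\pi_2M$, so basepoints can be
ignored. Compact submanifolds are smooth, $3$-dimensional, and possibly
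disconnected. We identify a spherical system with the union of its
members.

\begin{prop}[{\cite[Proposition~2.1]{maillot:spherical}}]\label{top equiv}
A spherical system $\calS$ is a spherical decomposition if and only if
$\gen\calS=\pi_2M$.
\end{prop}

In~\cite{maillot:spherical} the spheres in the capped pieces are only
required to bound compact contractible submanifolds. These are balls by
Perelman's solution of the Poincar\'e Conjecture (see~\cite{mt}), which
is used nowhere else.

We need two more classical results (see~\cite{hempel}). The Sphere
Theorem says that in a connected orientable $3$-manifold, no proper
submodule of $\pi_2$ contains all embedded spheres. Hence, for
$U\subset M$ open, $\gen U$ is generated by spheres embedded in $U$.
Kneser--Haken finiteness says that in a compact $3$-manifold, every
large enough collection of disjoint embedded spheres has a member
bounding a ball or two parallel members.

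\begin{lem}\label{cut}
Let $f:S^2\to M$ be a map. Cut $S^2$ along finitely many disjoint simple
closed curves, and suppose given a null-homotopy of the restriction of
$f$ to each curve. Then $f$ belongs to the submodule generated by the
spheres obtained by capping the pieces with these null-homotopies.
\end{lem}

\begin{proof}
The map $f$ extends to the simply connected complex $Z$ obtained from
$S^2$ by attaching a disk along each curve. In $\pi_2Z\cong H_2(Z)$, the
class of $S^2$ is the sum of the classes of the capped pieces.
\end{proof}

Say that a finite spherical system $\Sigma$ is \bydef{tight} in an open
set $U$ if, for every embedded disk $D\subset U$ with
$D\cap\Sigma=\bord D$, the curve $\bord D$ bounds a disk in
$\Sigma\cap U$. This is automatic when $\Sigma\subset U$.

\begin{lem}\label{tight}
\begin{enumerate}
\item If $\Sigma$ is tight in $U$, then $\gen U$ is generated by spheres
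embedded in $U-\Sigma$.
\item For every compact submanifold $W$ there is a finite spherical
system $\Sigma\subset\Int W$ with $\gen\Sigma=\gen W$. In particular,
$\gen W$ is finitely generated.
\item Let $K$ be a compact submanifold and $\Sigma$ a finite spherical
system transverse to $\bord K$. Then there is a finite spherical system
$\Sigma'$, tight in $M-K$, such that $\Sigma'\cap K=\Sigma\cap K$ and
$\gen\Sigma\subset\gen{\Sigma'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (i): let $S\subset U$ be an embedded sphere transverse to
$\Sigma$, and suppose that it meets $\Sigma$. Tightness, applied to an
innermost disk of $S$, shows that some curve of $S\cap\Sigma$ bounds a
disk in $\Sigma\cap U$. Passing to an innermost subdisk, we may assume
that the interior of this disk misses $S$. Surgery along it turns $S$
into two spheres embedded in $U$, each meeting $\Sigma$ in fewer curves.
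By Lemma~\ref{cut} and induction, $S$ lies in the submodule generated by
spheres embedded in $U-\Sigma$. The Sphere Theorem gives the result.

Proof of (ii): start with $\Sigma=\emptyset$. As long as
$\gen\Sigma\ne\gen W$, part~(i) with $U=\Int W$ provides a sphere
embedded in $\Int W-\Sigma$ whose class is not in $\gen\Sigma$, and we
add it to $\Sigma$. None of these spheres bounds a ball and no two are
parallel, so the process stops.

Proof of (iii): if $\Sigma$ is not tight in $M-K$, there is a disk
$D\subset M-K$ with $D\cap\Sigma=\bord D$ such that both disks bounded
by $\bord D$ in $\Sigma$ meet $K$. Surger $\Sigma$ along $D$. This
leaves $\Sigma\cap K$ unchanged, and by Lemma~\ref{cut} it can only
enlarge $\gen\Sigma$. The number of spheres meeting $K$ goes up by one.
That number cannot exceed the number of components of $\Sigma\cap K$, so
after finitely many surgeries the system is tight.
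\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Proposition~\ref{top equiv} shows that (i) implies (ii). If (ii) holds,
the finitely many members meeting $K$ generate $\pi_2M/\gen{M-K}$,
whence~(iii).

Assume (iii). Enumerate the countable group $\pi_2M$ as
$e_1,e_2,\ldots$, and let $L_1,L_2,\ldots$ be compact sets covering $M$.
We construct increasing sequences of compact submanifolds $K_n$ and
finite spherical systems $\Sigma_n$, starting from
$K_0=\Sigma_0=\emptyset$, such that:
\begin{itemize}
\item[(a)] $\Sigma_n$ is tight in $M-K_n$;
\item[(b)] $\pi_2M=\gen{\Sigma_n}+\gen{M-K_n}$;
\item[(c)] for $n\ge1$, we have $L_n\subset\Int K_n$ and
$e_n\in\gen{\Sigma_n}$, and the spheres of $\Sigma_n-\Sigma_{n-1}$ miss
$K_{n-1}$.
\end{itemize}

Suppose $K_n$ and $\Sigma_n$ given, and put $U=M-(K_n\cup\Sigma_n)$. By
(a), (b) and Lemma~\ref{tight}(i),
\begin{equation}\label{sum}
\pi_2M=\gen{\Sigma_n}+\gen U.
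\end{equation}
Choose $K_{n+1}$ with $K_n\cup\Sigma_n\cup L_{n+1}$ in its interior. By
hypothesis, there is a finite set $E\subset\pi_2M$ which contains
$e_{n+1}$ and generates $\pi_2M$ modulo $\gen{M-K_{n+1}}$.
By~\eqref{sum}, $E\subset\gen{\Sigma_n}+\gen W$ for some compact
submanifold $W\subset U$. Lemma~\ref{tight}(ii) gives a finite system
$\Sigma\subset\Int W$ with $\gen\Sigma=\gen W$, which we may take
transverse to $\bord K_{n+1}$. Let $\Sigma'$ be obtained from it by
Lemma~\ref{tight}(iii) with $K=K_{n+1}$.

The systems $\Sigma'$ and $\Sigma$ agree in $K_{n+1}$, which contains
$M-U$, so $\Sigma'\subset U$. Thus $\Sigma_{n+1}=\Sigma_n\cup\Sigma'$ is
a spherical system. It satisfies (a) because $\Sigma_n\subset K_{n+1}$,
and (b) and (c) because $E\subset\gen{\Sigma_{n+1}}$ and
$\Sigma'\subset U$.

By (c), the union of the $\Sigma_n$ is locally finite and generates
$\pi_2M$. By Proposition~\ref{top equiv}, it is a spherical
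decomposition.
\end{proof}

\section{Level curves in Riemannian 3-manifolds}

An \bydef{exhaustion function} is a proper continuous map
$u:M\to[0,\infty)$. Suppose that $u$ is smooth, and let $f$ be a smooth
map from a compact surface to $M$. A \bydef{regular height} is a regular
value $t$ of $u\circ f$ which is not attained on the boundary. The
\bydef{level curves} at height $t$ are the components of
$(u\circ f)^{-1}(t)$, regarded as loops in $M$ by means of $f$. We shall
often use the following observation.

\medskip
(*) If a compact connected planar surface is mapped to $M-K$ and one of
its boundary curves is $K$-essential, then so is another.
\medskip

Indeed, null-homotopies in $M-K$ of all the other curves would yield one
of the first.

\begin{lem}\label{two curves}
Suppose that $M$ has no spherical decomposition. Then there is a compact
set $K$ with the following property. For every generating family
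$\calF$, every smooth exhaustion function $u$ and every $T$, infinitely
many members of $\calF$ have at least two $K$-essential level curves at
each regular height $t$ with $\max_Ku<t\le T$.
\end{lem}

\begin{proof}
By Theorem~\ref{criterion}, there is a compact $K$ such that
$\pi_2M/\gen{M-K}$ is not finitely generated. This persists when $K$ is
enlarged, so we take $K$ to be a submanifold. Given $u$ and $T$, let $L$
be a compact submanifold containing $K\cup\{u\le T\}$ in its interior.

The manifold $L-K$ has finitely many components $Y$, and each $\pi_1Y$
is finitely generated. The image of $\pi_1Y$ in the fundamental group of
the corresponding component of $M-K$ is the fundamental group of a
covering space. It is therefore finitely presented, since finitely
generated $3$-manifold groups are~\cite{scott:coherent}. So the kernel is
normally generated by finitely many loops. Choose null-homotopies of all
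these loops in $M-K$, and a compact submanifold $W\supset L$ containing
them. Then every loop in $L-K$ which is not $K$-essential is
null-homotopic in $W-K$.

By Lemma~\ref{tight}(ii), the quotient of $\pi_2M$ by
$A=\gen W+\gen{M-K}$ is still not finitely generated. Hence infinitely
many $f\in\calF$ lie outside $A$. Take such an $f$ and a regular height
$t$ as in the statement, and cut $S^2$ along the level curves at height
$t$. Each piece is mapped into $\{u\le t\}\subset W$ or into
$\{u\ge t\}\subset M-K$. If no level curve were $K$-essential, we could
cap the pieces with disks in $W-K$, and Lemma~\ref{cut} would give
$f\in A$. So one level curve is $K$-essential. Applying (*) to the
adjacent piece on which $u\circ f\ge t$, we find a second one.
\end{proof}

From now on $M$ carries a Riemannian metric. We use the coarea inequality
in the following form. If $u$ and $f$ are smooth and $w$ is a positive
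continuous function with $|\nabla u|\le w$ on $\{t_0\le u\le t_1\}$, then
the area of $f$ inside this set is at least
\begin{equation}\label{coarea}
\int_{t_0}^{t_1}\Big(\int_{u\circ f=t}\frac{ds}{w}\Big)\,dt,
\end{equation}
where $ds$ is arc length measured in $M$.

When the metric is complete, $\inj$ is continuous (see~\cite{sakai}), and
so is the function $w$ of the next lemma.

\begin{lem}\label{lower}
Suppose that $M$ is complete and has no spherical decomposition. Put
$w=\min(\inj,1+r/2)$, and let $u$ be a locally Lipschitz exhaustion
function with $|\nabla u|\le w$ almost everywhere. Then there is a
constant $c$ such that, for every $T$, every generating family has
infinitely many members of area at least $4T-c$ inside $\{u\le T\}$.
\end{lem}

\begin{proof}
We first smooth $u$. Convolution in charts and a partition of unity give
a smooth function $v_0$ with $|v_0-u|\le1$ and $|\nabla v_0|\le w+\eta$,
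where $\eta$ is any prescribed positive continuous function
(cf.~\cite{gw}). Take $\eta=e^{-u-1}w$, so that
$|\nabla v_0|\le(1+e^{-v_0})w$. Then $v=\log(1+e^{v_0})$ is a smooth
exhaustion function with $|\nabla v|\le w$ and $v\ge u-1$.

Let $K$ be given by Lemma~\ref{two curves}. Choose $t_0>\max_Kv$ such
that $d(x,K)\ge1+r(x)/2$ whenever $v(x)\ge t_0$. For such $x$, the open
ball of radius $w(x)$ about $x$ is contractible and misses $K$, so a
$K$-essential loop through $x$ has length at least $2w(x)$. Taking for
$x$ a point of the loop where $w$ is largest, we get
\[ \int_\gamma\frac{ds}{w}\ge2 \]
for every $K$-essential loop $\gamma$ in $\{v\ge t_0\}$.

Now apply Lemma~\ref{two curves} and~\eqref{coarea} to $v$. Infinitely
many members of the family have area at least $4(T-1-t_0)$ inside
$\{v\le T-1\}$, which is contained in $\{u\le T\}$.
\end{proof}

The next lemma needs no assumption on the metric.

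\begin{lem}\label{plane}
Let $K$ be compact, and let $u$ be a smooth exhaustion function vanishing
on $K$. Suppose that for every integer $i\ge2$ there is a smooth map
$D_i$ from a disk to $M$, of area at most $\alpha$, whose boundary is
$K$-essential and lies in $\{u>i\}$. Then for every $\epsilon>0$ there is
an essential plane of area at most $\alpha+3\epsilon$.
\end{lem}

\begin{proof}
For $n\ge1$, let $\lambda_n>0$ be a bound for $|\nabla u|$ on the compact
set $X_n=\{n\le u\le n+1\}$. There are constants $d_n,\kappa_n>0$ with
the following property. Two Lipschitz loops in $X_n$ of length at most
$\ell$, at uniform distance $d\le d_n$, cobound a Lipschitz annulus in
$\{u>n-1\}$ of area at most $\kappa_n\ell d$. (Join corresponding points
by short geodesics.) In particular, a loop in $X_n$ of length
$\ell\le d_n$ bounds a disk in $\{u>n-1\}$ of area at most
$\kappa_n\ell^2$.

\paragraph{Step 1} Find nested essential curves in each disk.

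For $1\le n<i$, inequality~\eqref{coarea} gives a regular height
$t_{n,i}\in(n,n+1)$ at which the level curves of $D_i$ have total length
at most $\lambda_n\alpha$. Let $E$ be a subdisk of the domain whose
boundary is $K$-essential and lies above height $t_{n,i}$. By (*), the
component of $E\cap\{u\circ D_i\ge t_{n,i}\}$ containing $\bord E$ has a
second $K$-essential boundary curve, which bounds a smaller subdisk.
Starting from the whole disk and letting $n$ decrease, we obtain disks
\[ E_{1,i}\subset E_{2,i}\subset\cdots\subset E_{i-1,i} \]
such that $\bord E_{n,i}$ is a $K$-essential level curve at height
$t_{n,i}$.

Let $s_{n,i}\le\alpha$ be the area of $D_i$ on $E_{n,i}$. Let $c_{n,i}$
be its boundary loop, parametrised with constant speed. This change of
parameter is harmless, being realised by an annulus of zero area.

\paragraph{Step 2} Assemble a plane of area at most $\alpha+2\epsilon$.

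For fixed $n$, the loops $c_{n,i}$ lie in $X_n$ and are uniformly
Lipschitz. By the Arzel\`a--Ascoli Theorem and a diagonal argument, there
is a sequence of indices $i$ along which, for every $n$, the $c_{n,i}$
converge uniformly and the $s_{n,i}$ converge. So we can choose
$i(1)<i(2)<\cdots$ with $i(n)>n$ such that
\[ |s_{n,i(n)}-s_{n,i(n+1)}|\le2^{-n}\epsilon, \]
and such that $c_{n,i(n)}$ and $c_{n,i(n+1)}$ cobound a Lipschitz annulus
$H_n$ in $\{u>n-1\}$ of area at most $2^{-n}\epsilon$.

Let $A_0$ be the restriction of $D_{i(1)}$ to $E_{1,i(1)}$. For $n\ge1$,
let $A_n$ be the restriction of $D_{i(n+1)}$ to the annulus
$E_{n+1,i(n+1)}-\Int E_{n,i(n+1)}$. Then $\area A_0=s_{1,i(1)}$ and
\[ \area A_n\le s_{n+1,i(n+1)}-s_{n,i(n)}+2^{-n}\epsilon, \]
so $\sum_{n\ge0}\area A_n\le\alpha+\epsilon$. Gluing
$A_0,H_1,A_1,H_2,\ldots$ in this order, we obtain a locally Lipschitz map
$\Rr^2\to M$ of area at most $\alpha+2\epsilon$. It may fail to be
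proper, since the annuli $A_n$ may all return to some compact set.

\paragraph{Step 3} Make the map proper.

For $m\ge1$ put
$\delta_m=\min(d_m/\lambda_m,\,1/(\kappa_m\lambda_m^2))$. Suppose that
$m<n$ and $\area A_n\le\delta_m$. By~\eqref{coarea}, there is a regular
height $t\in(m,m+1)$ at which the level curves of $A_n$ have total length
at most $\lambda_m\area A_n\le d_m$. These curves bound disks in
$\{u>m-1\}$ whose total area is at most
\[ \kappa_m\lambda_m^2(\area A_n)^2\le\area A_n. \]
In particular, none of them is $K$-essential. By (*), the two boundary
circles of the annulus lie in the same component of
$\{u\circ A_n\ge t\}$. This component is thus the complement of finitely
many disks. Capping it with the small disks just found, we get an annulus
in $\{u>m-1\}$ with the same boundary as $A_n$ and at most twice its
area.

Choose $N\ge2$ with $\sum_{n\ge N}\area A_n\le\min(\epsilon,\delta_1)$.
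For each $n\ge N$, modify $A_n$ in this way, using the largest $m<n$ such
that $\area A_n\le\delta_m$. This $m$ tends to infinity with $n$, so the
resulting map $\Rr^2\to M$ is proper. Its area is at most
$\alpha+3\epsilon$. It is essential, because every large circle is
homotopic in $M-K$ to some $c_{n,i(n)}$.
\end{proof}

\section{Proof of the Main Theorem}

Let $\calF$ be a generating family whose members have area at most $C$.
We assume that $M$ has no spherical decomposition and show that each of
the three conditions fails.

Suppose that (i) holds. By Proposition~\ref{top equiv}, $\pi_2M\ne0$, so
some ball $B(R_0)$ with $R_0\ge2$ contains a homotopically nontrivial
sphere. No contractible set contains $B(R_0)$, hence $\inj\le r+R_0$. The
function $w$ of Lemma~\ref{lower} therefore satisfies $w\ge\inj/R_0$, and
every divergent path has infinite length for the length element $w\,ds$.
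So the associated length metric is complete, and by the Hopf--Rinow
Theorem for locally compact length spaces, the distance $u$ to $p$ in
this metric is an exhaustion function. It is locally Lipschitz, with
$|\nabla u|\le w$ almost everywhere. Lemma~\ref{lower} now gives
$4T-c\le C$ for all $T$, which is absurd.

Next, let $K$ be given by Lemma~\ref{two curves}, and let $u$ be a smooth
exhaustion function vanishing on $K$. For every $i$, some member of
$\calF$ has two $K$-essential level curves at a height greater than $i$.
These curves bound disjoint disks in $S^2$, one of which has area at most
$C/2$. By Lemma~\ref{plane}, the infimum of the areas of essential planes
is at most $C/2$, so (ii) fails.

In particular, $M$ contains an essential plane. The Plane Theorem of
Brown and Feustel~\cite{bf} states that a noncompact $3$-manifold which
admits an essential proper map of $\Rr^2$ admits an essential proper
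embedding of $\Rr^2$. So (iii) fails as well, and the Main Theorem is
proved.

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
A spherical decomposition is a generating family of which only finitely
many members meet $B(R)$. So $a(R)=0$ if there is one.

Suppose that there is none, and put $\Psi(R)=\int_0^R\rho$. If $\Psi$ is
bounded, there is nothing to prove. Otherwise $u=\max(T_0,\Psi\circ r)$
is a Lipschitz exhaustion function for any constant $T_0$. We have
$\rho\circ r\le\min(\inj,1+r/2)$ outside a compact set, so $u$ satisfies
the hypothesis of Lemma~\ref{lower} when $T_0$ is large. Since
$\{u\le\Psi(R)\}=B(R)$ for all large $R$, that lemma gives the required
bound.
\end{proof}

\section{Optimality}\label{examples}

We now prove Theorem~\ref{sharp}(ii). Let $F$ be the orientable surface
of infinite genus with one end and with boundary a circle. Put
$S^1=\Rr/2\Zz=\bord D^2$ and
\[ M_1=(F\times S^1)\cup V,\qquad V=\bord F\times D^2. \]
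Maillot~\cite[Section~1]{maillot:examples} showed that $M_1$ has no
spherical decomposition. We equip it with a metric whose circle fibers
have length about $2\rho$. Multiplying distances by $\lambda$ replaces
$\rho(t)$ by $\lambda\rho(t/\lambda)$ and preserves the statement, so we
assume that $\rho(0)=1$. All constants below are then independent
of~$\rho$.

\paragraph{Step 1} Construct the metric.

Let $Q$ be a torus with two holes, with a metric which is a product near
its two boundary circles $\bord_\pm Q$, these having equal length. Let
$\ell$ be the distance between the two circles, realised by a segment
from $q_-$ to $q_+$, and let $b\ge\ell$ be the diameter of $Q$. Form $F$
from copies $Q_0,Q_1,\ldots$ of $Q$, gluing $\bord_+Q_n$ isometrically to
$\bord_-Q_{n+1}$ so that $q_+$ matches $q_-$. After scaling up $Q$, we
may assume that the curvature of $F$ lies in $[-1,1]$ and that $F$ has no
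nonconstant geodesic loop of length less than $2$.

Write $\delta=d(\cdot,\bord F)$, so that $n\ell\le\delta\le n\ell+b$ on
$Q_n$. The segments fit together into a ray $\beta$, issuing from a point
$q\in\bord F$, with $\delta(\beta(t))=t$. Fix a smooth function
$\sigma:Q\to[0,\ell]$ equal to $0$ near $\bord_-Q$ and to $\ell$ near
$\bord_+Q$, and put $\tau=n\ell+\sigma$ on $Q_n$. Then $\tau$ is smooth,
its gradient and Hessian are bounded, and $|\tau-\delta|\le b$.

Let $h_0$ be a smooth, positive, nonincreasing function on $\Rr$, equal
to $1$ for $t\le1$ and to $e^{-t}$ for $t\ge2$. Put $h(t)=h_0(t/N)$, with
$N\ge b+2$ to be chosen, and
\[ \phi(t)=\lim_{n\to\infty}\rho(n)+
   \sum_{n\ge0}\big(\rho(n)-\rho(n+1)\big)\,h(t-n). \]
This function is smooth and nonincreasing, takes values in $(0,1]$, and
satisfies $\phi(0)=1$. For $t,R\ge0$ we have
\begin{equation}\label{phi}
\phi(t+b+1)\ge\rho(t),\qquad
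\int_0^R\phi\le\int_0^R\rho+\int_0^\infty h.
\end{equation}
The first inequality holds because $h(t+b+1-n)=1$ for all
$n\ge\lfloor t\rfloor$. For the second, note that the limit and the terms
with $n\ge t$ contribute $\rho(\lceil t\rceil)\le\rho(t)$ to $\phi(t)$,
while the sum of the other terms has integral at most $\int_0^\infty h$.

Put $\Phi=\phi\circ\tau$ and give $F\times S^1$ the metric
$g_F+\Phi^2d\theta^2$. The eigenvalues of its curvature operator are the
curvature of $F$ and the eigenvalues of $-\Hess\Phi/\Phi$. The ratios
$|h'|/h$ and $|h''|/h$ are $O(1/N)$, hence so are $|\phi'|/\phi$ and
$|\phi''|/\phi$. We fix $N$ so large that all sectional curvatures lie in
$[-1,1]$. Near the boundary the metric is a product which does not depend
on $\rho$, and we extend it over $V$ in a fixed way. The result is a
complete metric of bounded curvature on $M_1$. With basepoint $p=(q,0)$,
we have $r(y,\theta)\ge\delta(y)$.

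\paragraph{Step 2} The metric is $\rho$-thick.

Suppose that $d(x,V)>1$ and $\inj(x)<\rho(r(x))\le1$. Geodesics of length
$1$ from $x$ have no conjugate points. By Klingenberg's Lemma
(see~\cite{sakai}), there is therefore a geodesic loop at $x$ of length
$2\inj(x)<2$. It stays within distance $1$ of $x$. Along it we have
$\tau\le r(x)+1+b$, so $\Phi\ge\rho(r(x))$ by~\eqref{phi}.

By Clairaut's relation, $\Phi^2\dot\theta$ is constant along the loop. If
the constant is zero, we get a geodesic loop of length less than $2$ in
$F$, which was excluded. Otherwise $\theta$ makes at least one full turn,
and the loop has length at least $2\rho(r(x))>2\inj(x)$. This is again a
contradiction.

\paragraph{Step 3} Construct the generating family.

A loop $\gamma$ in $F$ based at $q$ determines a sphere $f_\gamma$, made
of the cylinder $\gamma\times S^1$ and two copies of the disk
$\{q\}\times D^2$. If $\gamma$ is piecewise smooth, $f_\gamma$ can be
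parametrised smoothly.

Put $G=\pi_1F=\pi_1M_1$ and $H=\pi_1\bord F$. The universal cover of
$M_1$ is $(\tilde F\times S^1)\cup(\bord\tilde F\times D^2)$, where
$\tilde F$ is contractible and $\bord\tilde F$ is a union of lines
indexed by $G/H$. The Hurewicz Theorem and the Mayer--Vietoris sequence
identify $\pi_2M_1$ with the kernel of the augmentation
$\Zz[G/H]\to\Zz$, and $f_\gamma$ with $\pm(\gamma H-H)$. Since
\[ \gamma\gamma'H-H=\gamma(\gamma'H-H)+(\gamma H-H), \]
the $f_\gamma$ form a generating family whenever the loops $\gamma$
generate $G$.

Fix finitely many smooth loops generating $\pi_1(Q,q_-)$. Then $G$ is
generated by the loops $\gamma$ which follow $\beta$ up to time $n\ell$
for some $n$, go around one of the fixed loops in $Q_n$, and return along
$\beta$. Apart from a portion of bounded area, $f_\gamma$ consists of two
copies of $\beta([0,n\ell])\times S^1$. The fiber over $\beta(t)$ has
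length at most $2\phi(t-b)$, and it misses $B(R)$ if $t>R$.
By~\eqref{phi}, the area of $f_\gamma$ inside $B(R)$ is at most
\[ 4\int_0^R\phi(t-b)\,dt+c'\le4\int_0^R\rho(t)\,dt+c, \]
where $c'$ and $c$ do not depend on $\gamma$, $R$ or $\rho$. This proves
Theorem~\ref{sharp}(ii).

\begin{prop}
In case \textup{(ii)} of the Main Theorem, $C/2$ cannot be replaced by
$\kappa C$ for any $\kappa<1/2$, even if $g$ is complete and has bounded
curvature.
\end{prop}

\begin{proof}
Use the above metric with $\rho(t)=\min(1,e^{T-t})$. The spheres
$f_\gamma$ have area at most $C=4T+4+c$, with $c$ independent of $T$. So
it suffices to show that every essential plane $P$ has area at least
$2T$.

Let $K$ be a compact set for which the large circles of $P$ are
$K$-essential. Put $F_n=\bigcup_{k\ge n}Q_k$, where $n\ell\ge T$ and $n$
is so large that $F_n\times S^1$ misses $K$. A large circle of $P$ is
nontrivial in $\pi_1(F_n\times S^1)=\pi_1F_n\times\Zz$. Its first
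coordinate is trivial, since $\pi_1F_n$ injects into $\pi_1M_1$. Hence it
winds a nonzero number of times around $S^1$.

Let $\Delta$ be the disk obtained from $[0,T]\times S^1$ by collapsing
$\{0\}\times S^1$ to a point. Define $\Theta:M_1\to\Delta$ by sending
$(y,\theta)$ to $(\min(\delta(y),T),\theta)$ and $V$ to that point. Then
$\Theta\circ P$ maps a large circle to $\bord\Delta$ with nonzero degree,
so it is onto. Where $0<\delta<T$ we have $\Phi=1$ by~\eqref{phi}, so
there $\Theta$ is a locally $1$-Lipschitz map to the flat cylinder
$(0,T)\times S^1$. This cylinder has area $2T$, whence $\area P\ge2T$.
\end{proof}

\begin{concrems}
\item In Lemma~\ref{lower}, the injectivity radius serves only to bound
from below the length of distant $K$-essential loops. So the Main Theorem
also holds for complete metrics in which every loop shorter than some
$\epsilon>0$ contracts within a fixed distance of itself: take
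$w=\epsilon/2$ and $u=\epsilon r/2$.
\item If the size of a sphere is measured by its diameter, completeness
alone is enough. Indeed, in a generating family of bounded diameter, the
members meeting a given compact set all lie in one compact submanifold,
and Lemma~\ref{tight}(ii) gives condition (iii) of
Theorem~\ref{criterion}.
\item Two quantitative questions are left open. Under bounded geometry,
the proof in~\cite{maillot:spherical} produces decomposing spheres of
bounded diameter; we do not know whether a positive injectivity radius
suffices for this. Nor do we know whether the planes of
Lemma~\ref{plane} can be made embedded while keeping their area finite.
\end{concrems}

\end{document}
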